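\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage[english]{babel}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\mre}{Re}

\begin{document}
\title{Bohr sets of complete Pick spaces by a single test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Brevig, Seip, and Zlotnikov proved that the Bohr set of the multiplier algebra of an admissible space with the diagonal complete Pick property is given by the condition $k(x,x)\leq 9/8$. We give a short proof of this theorem. Bohr's inequality is obtained by testing the multiplication operator on one function, and its failure by evaluating one multiplier at two points. Neither the universality of the Drury--Arveson space nor an inequality of F.~Wiener type is needed. The first argument works in every admissible space whose basis functions are multipliers.
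\end{abstract}

\maketitle

\section{Introduction}
Let $\varphi(z)=\sum_{n\geq0}a_nz^n$ be a bounded analytic function in the unit disc $\mathbb{D}$. Bohr's theorem \cite{Bohr1914} asserts that
\[\sum_{n=0}^\infty \lvert a_nz^n\rvert \leq \|\varphi\|_{H^\infty}\]
when $\lvert z\rvert\leq1/3$, and that $1/3$ cannot be increased. Brevig, Seip, and Zlotnikov~\cite{BSZ2026} recently found the exact counterpart of this result for the multiplier algebras of a large class of complete Pick spaces. The aim of this note is to give a simpler proof of their theorem. We first recall their setting.

\begin{definition}
	A Hilbert space $\mathcal{H}_k$ of functions on a set $X$ with reproducing kernel $k$ is \emph{admissible} if it meets two requirements. First, it has an orthogonal basis $\{e_\lambda\}_{\lambda\in\Lambda}$, indexed by a countable abelian semigroup with identity $0$, such that $e_0\equiv1$ and $e_\lambda e_\mu=e_{\lambda+\mu}$. Second, $k(\cdot,x_0)\equiv1$ for some $x_0$ in $X$.
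\end{definition}

Norms and inner products without a subscript are those of $\mathcal{H}_k$. We write $f=\sum_\lambda\widehat{f}(\lambda)e_\lambda$ for $f$ in $\mathcal{H}_k$ and put $b_\lambda\coloneqq\|e_\lambda\|^{-2}$. Since $e_0$ is the reproducing kernel at $x_0$, we have $b_0=1$, $e_\lambda(x_0)=0$ for $\lambda\neq0$, and $\widehat{f}(0)=\langle f,1\rangle=f(x_0)$. The \emph{majorant} of $f$ is
\[Mf(x)\coloneqq\sum_{\lambda\in\Lambda}\lvert\widehat{f}(\lambda)e_\lambda(x)\rvert.\]
As $k(x,x)=\sum_\lambda b_\lambda\lvert e_\lambda(x)\rvert^2$, the Cauchy--Schwarz inequality gives $Mf(x)\leq\sqrt{k(x,x)}\,\|f\|$. Thus $f\mapsto Mf(x)$ is a continuous seminorm on $\mathcal{H}_k$.

Let $\mathcal{M}_k$ be the Banach algebra of multipliers of $\mathcal{H}_k$, with the operator norm. Applying a multiplier $\varphi$ to the unit vector $1$, we see that $\varphi$ is in $\mathcal{H}_k$ and that $\|\varphi\|\leq\|\varphi\|_{\mathcal{M}_k}$. The \emph{Bohr set} $\mathcal{B}(\mathcal{M}_k)$ consists of the points $x$ at which $M\varphi(x)\leq\|\varphi\|_{\mathcal{M}_k}$ for all $\varphi$ in $\mathcal{M}_k$.

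\begin{definition}
	An admissible space with $k\not\equiv1$ has the \emph{diagonal complete Pick property} if there are numbers $c_\lambda\geq0$ such that
	\[k=1+\kappa k,\qquad\text{where}\qquad \kappa(x,y)=\sum_{\lambda\neq0}c_\lambda e_\lambda(x)\overline{e_\lambda(y)}.\]
\end{definition}

In this case $\kappa(x,x)=1-1/k(x,x)<1$, so the conditions $k(x,x)\leq9/8$ and $\sqrt{\kappa(x,x)}\leq1/3$ are the same. The following is \cite[Theorem~1]{BSZ2026}.

\begin{theorem}[Brevig--Seip--Zlotnikov] \label{thm:main}
	Let $\mathcal{H}_k$ be an admissible space on $X$ with the diagonal complete Pick property. Then
	\[\mathcal{B}(\mathcal{M}_k)=\left\{x\in X\,:\,k(x,x)\leq\frac98\right\}.\]
\end{theorem}

There are two things to prove:
\begin{enumerate}
	\item[(i)] Points with $k(x,x)>9/8$ lie outside the Bohr set.
	\item[(ii)] Points with $k(x,x)\leq9/8$ lie in the Bohr set.
\end{enumerate}

The proof of (i) in \cite{BSZ2026} computes the majorant of a certain multiplier, which involves expanding all powers of $\kappa$ and ruling out cancellation. We take the same multiplier, but observe that two of its values suffice.

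The main simplification concerns (ii). In \cite{BSZ2026}, the multiplier is lifted to the Drury--Arveson space with the same norm by the universality theorem of Agler and McCarthy. An inequality of F.~Wiener type is then proved for the homogeneous parts of the lift, and the resulting estimate is transferred back to $X$. We replace all three steps by the inequality
\begin{equation} \label{eq:test}
	\mre\langle\varphi f,f\rangle\leq\|\varphi\|_{\mathcal{M}_k}\|f\|^2
\end{equation}
for one explicit $f$ in $\mathcal{H}_k$. This gives more than (ii).

\begin{theorem} \label{thm:general}
	Let $\mathcal{H}_k$ be an admissible space on $X$ in which every $e_\lambda$ is a multiplier. If $k(x,x)\leq9/8$, then $x$ is in $\mathcal{B}(\mathcal{M}_k)$.
\end{theorem}

The Pick property enters (ii) only to ensure that each $e_\lambda$ is a multiplier.

Our argument has classical antecedents. Sidon \cite{Sidon1927} and Tomi\'c \cite{Tomic1962} proved Bohr's theorem by integrating against a positive weight, and our test function is modeled on that method. Paulsen, Popescu, and Singh \cite{PPS2002} derived Bohr inequalities from the positivity of real parts of operators, which is what \eqref{eq:test} expresses (see also \cite{PS2022}). Their results include (ii) for the Drury--Arveson space in finitely many variables. We also rely on the familiar submultiplicativity of the majorant, as does Brevig's recent proof \cite{Brevig2026} of the classical theorem. What we add is the choice of $f$ in \eqref{eq:test}, which handles all coefficients at once and needs no notion of degree.

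\begin{example}[The Drury--Arveson space]
	Take $k(z,w)=1/(1-\langle z,w\rangle_{\ell^2})$ on the unit ball of $\mathbb{C}^d$ or $\ell^2$, with the monomials as basis. Then $\kappa(z,z)=\|z\|_{\ell^2}^2$, and Theorem~\ref{thm:main} identifies the Bohr set as the ball $\|z\|_{\ell^2}\leq1/3$. This is \cite[Theorem~2]{BSZ2026}, which for us is a special case and not a step in the proof.
\end{example}

\begin{example}[The polydisc]
	If $d\geq2$, then $H^2(\mathbb{D}^d)$ is not a complete Pick space, but Theorem~\ref{thm:general} applies to it. Hence the Bohr set of $H^\infty(\mathbb{D}^d)$ contains every $z$ in $\mathbb{D}^d$ with
	\[\prod_{j=1}^d\left(1-\lvert z_j\rvert^2\right)\geq\frac89.\]
	The product is at least $1-\|z\|_{\ell^2}^2$, so this set contains the ball $\|z\|_{\ell^2}\leq1/3$ found by Boas and Khavinson \cite{BK1997}.
\end{example}

\subsection*{Organization} Part (i) is proved in Section~\ref{sec:two}. Theorem~\ref{thm:general} and part (ii) are proved in Section~\ref{sec:test}. Each section opens with the case of the disc.

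\subsection*{AI disclosure} The arguments and the text of this note were produced by the AI system Claude.

\section{Two values of a multiplier} \label{sec:two}
In the disc, the constant $1/3$ is seen to be optimal by considering $\varphi(z)=(a-z)/(1-az)$ for $a$ close to $1$. One does not need the Taylor series of $\varphi$ for this, since its majorant at $0<r<1$ equals $\lvert\varphi(0)\rvert+\lvert\varphi(r)-\varphi(0)\rvert$. In any admissible space, the triangle inequality gives
\begin{equation} \label{eq:twopoint}
	M\varphi(x)\geq\lvert\varphi(x_0)\rvert+\lvert\varphi(x)-\varphi(x_0)\rvert,
\end{equation}
and a lower bound is all that (i) requires.

To find a substitute for the function $z$, we use two textbook facts. The first is that $\|\psi\|_{\mathcal{M}_k}\leq1$ whenever $(1-\psi(x)\overline{\psi(y)})k(x,y)$ is positive semi-definite \cite[Corollary~2.37]{AM2002}. Indeed, this condition says that $k(\cdot,y)\mapsto\overline{\psi(y)}k(\cdot,y)$ extends to a contraction, and the adjoint of that contraction is multiplication by $\psi$. The second is Schur's theorem that pointwise products of positive semi-definite kernels are positive semi-definite \cite[Theorem~A.1]{AM2002}. The next lemma is standard, and its proof is essentially that of \cite[Lemma~12]{BSZ2026}.

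\begin{lemma} \label{lem:row}
	Suppose that $\mathcal{H}_k$ has the diagonal complete Pick property. If $u=(u_\lambda)_{\lambda\neq0}$ is in $\ell^2$, then the pointwise sum $\psi=\sum_{\lambda\neq0}u_\lambda\sqrt{c_\lambda}\,e_\lambda$ is a multiplier with $\|\psi\|_{\mathcal{M}_k}\leq\|u\|_{\ell^2}$.
\end{lemma}

\begin{proof}
	By scaling, take $\|u\|_{\ell^2}=1$. The Cauchy--Schwarz inequality shows that the series converges at each point and that
	\[\Big\lvert\sum_j\alpha_j\psi(x_j)\Big\rvert^2\leq\sum_{\lambda\neq0}c_\lambda\Big\lvert\sum_j\alpha_je_\lambda(x_j)\Big\rvert^2=\sum_{i,j}\alpha_i\overline{\alpha_j}\,\kappa(x_i,x_j)\]
	for finitely many points $x_j$ and scalars $\alpha_j$. Hence $\kappa(x,y)-\psi(x)\overline{\psi(y)}$ is positive semi-definite. By Schur's theorem, so is
	\[1+\left(\kappa(x,y)-\psi(x)\overline{\psi(y)}\right)k(x,y)=\left(1-\psi(x)\overline{\psi(y)}\right)k(x,y).\qedhere\]
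\end{proof}

The choice $u_\lambda=\sqrt{c_\lambda}\,\overline{e_\lambda(y)}$ yields
\begin{equation} \label{eq:kappay}
	\|\kappa(\cdot,y)\|_{\mathcal{M}_k}\leq\sqrt{\kappa(y,y)}<1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part \textup{(i)}]
	Suppose that $r\coloneqq\sqrt{\kappa(x,x)}>1/3$, and choose $0<a<1$ with $(1+2a)r>1$. The function $\psi\coloneqq\kappa(\cdot,x)/r$ satisfies $\psi(x_0)=0$ and $\psi(x)=r$, and $\|\psi\|_{\mathcal{M}_k}\leq1$ by \eqref{eq:kappay}. Thus $1-a\psi$ is invertible in $\mathcal{M}_k$, and we may set
	\[\varphi\coloneqq\frac{a-\psi}{1-a\psi}.\]
	Every $f$ in $\mathcal{H}_k$ is of the form $(1-a\psi)g$ with $g$ in $\mathcal{H}_k$, and
	\[\|f\|^2-\|\varphi f\|^2=\|g-a\psi g\|^2-\|ag-\psi g\|^2=(1-a^2)\left(\|g\|^2-\|\psi g\|^2\right)\geq0.\]
	Hence $\|\varphi\|_{\mathcal{M}_k}\leq1$. On the other hand, \eqref{eq:twopoint} gives
	\[M\varphi(x)\geq a+(1-a)\frac{(1+a)r}{1-ar}>1,\]
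	because $(1+a)r>1-ar$. So $x$ is not in $\mathcal{B}(\mathcal{M}_k)$.
\end{proof}

\section{The test function} \label{sec:test}
In the disc, the method of positive weights runs as follows. Let $\varphi(z)=\sum_{n\geq0}a_nz^n$ be in $H^\infty$ with $a_0\geq0$, write $a_n=\varepsilon_n\lvert a_n\rvert$ with $\lvert\varepsilon_n\rvert=1$, and put $h(z)=\sum_{n\geq1}\varepsilon_nr^nz^n$. If $0\leq r\leq1/3$, then $\lvert h\rvert\leq1/2$ on the unit circle. The weight $1+2\mre h$ is then nonnegative with mean $1$, whence
\[M\varphi(r)=\int_0^{2\pi}\varphi(e^{i\theta})\left(1+2\mre h(e^{i\theta})\right)\frac{d\theta}{2\pi}\leq\|\varphi\|_{H^\infty}.\]

An admissible space offers no boundary to integrate over. However, integration against a weight of the form $\lvert f\rvert^2$ has the substitute $\langle\varphi f,f\rangle$, and we will take $f=1+2h$. This creates a term that is quadratic in $h$, which we control by the following lemma.

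\begin{lemma} \label{lem:submult}
	Let $\mathcal{H}_k$ be an admissible space in which every $e_\lambda$ is a multiplier. If $g$ is in $\mathcal{M}_k$ and $h$ is in $\mathcal{H}_k$, then $M(gh)(x)\leq Mg(x)\,Mh(x)$.
\end{lemma}

\begin{proof}
	Since $g$ and $e_\mu$ are multipliers, the series $gh=\sum_\mu\widehat{h}(\mu)\,ge_\mu$ and $ge_\mu=\sum_\lambda\widehat{g}(\lambda)e_{\lambda+\mu}$ converge in $\mathcal{H}_k$. The majorant at $x$ is a continuous seminorm, so
	\[M(gh)(x)\leq\sum_{\mu\in\Lambda}\lvert\widehat{h}(\mu)\rvert\sum_{\lambda\in\Lambda}\lvert\widehat{g}(\lambda)\rvert\,\lvert e_{\lambda+\mu}(x)\rvert=Mg(x)\,Mh(x).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
	Suppose that $s\coloneqq k(x,x)-1\leq1/8$ and that $\|\varphi\|_{\mathcal{M}_k}\leq1$. After multiplying $\varphi$ by a unimodular constant, we have $a\coloneqq\varphi(x_0)\geq0$. Set $g\coloneqq\varphi-a$ and $m\coloneqq Mg(x)$, so that $M\varphi(x)=a+m$. Write $\widehat{g}(\lambda)=\varepsilon_\lambda\lvert\widehat{g}(\lambda)\rvert$ with $\lvert\varepsilon_\lambda\rvert=1$, and define
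	\[h\coloneqq\sum_{\lambda\neq0}\varepsilon_\lambda b_\lambda\lvert e_\lambda(x)\rvert\,e_\lambda.\]
	Then $\|h\|^2=Mh(x)=\sum_{\lambda\neq0}b_\lambda\lvert e_\lambda(x)\rvert^2=s$, and
	\[\langle v,h\rangle=\sum_{\lambda\neq0}\overline{\varepsilon_\lambda}\,\widehat{v}(\lambda)\lvert e_\lambda(x)\rvert\]
	for every $v$ in $\mathcal{H}_k$. Taking $v=g$, and then $v=gh$ together with Lemma~\ref{lem:submult}, we get
	\begin{equation} \label{eq:pairings}
		\langle g,h\rangle=m\qquad\text{and}\qquad\lvert\langle gh,h\rangle\rvert\leq M(gh)(x)\leq ms.
	\end{equation}
	Now let $f\coloneqq1+2h$, so that $\|f\|^2=1+4s$. Since $\langle gf,1\rangle=g(x_0)f(x_0)=0$, we have
	\[\langle\varphi f,f\rangle=a\|f\|^2+2\langle g,h\rangle+4\langle gh,h\rangle.\]
	It follows from \eqref{eq:test} and \eqref{eq:pairings} that
	\[1+4s\geq a(1+4s)+(2-4s)m.\]
	But $s\leq1/8$ means precisely that $2-4s\geq1+4s$. Hence $a+m\leq1$.
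\end{proof}

It remains to check the hypothesis of Theorem~\ref{thm:general}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part \textup{(ii)}]
	Let $\mathcal{A}$ be the closure in $\mathcal{M}_k$ of the span of those $e_\lambda$ that are multipliers. This is a closed unital subalgebra, since $e_0\equiv1$ and $e_\lambda e_\mu=e_{\lambda+\mu}$. By Lemma~\ref{lem:row}, it contains every $e_\lambda$ with $c_\lambda>0$. The same lemma, applied to the tails, shows that the series $\kappa(\cdot,y)=\sum_{\lambda\neq0}c_\lambda\overline{e_\lambda(y)}e_\lambda$ converges in $\mathcal{M}_k$. Thus $\kappa(\cdot,y)$ is in $\mathcal{A}$, and by \eqref{eq:kappay} so is
	\[k(\cdot,y)=\sum_{n=0}^\infty\kappa(\cdot,y)^n.\]
	If some $e_\nu$ were not a multiplier, it would be orthogonal to $\mathcal{A}$, because convergence in $\mathcal{M}_k$ implies convergence in $\mathcal{H}_k$. Then $e_\nu(y)=\langle e_\nu,k(\cdot,y)\rangle=0$ for every $y$, which is impossible for a basis vector. So every $e_\lambda$ is a multiplier, and Theorem~\ref{thm:general} applies.
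\end{proof}

The factor $2$ in the test function is the best choice. With $f=1+th$ for $t>0$, the proof of Theorem~\ref{thm:general} goes through when $t-t^2s\geq1+t^2s$, that is, when $s\leq(t-1)/(2t^2)$. This bound is largest at $t=2$, where it equals $1/8$.

\begin{thebibliography}{9}

\bibitem{AM2002}
J.~Agler and J.~E. McCarthy, \emph{Pick interpolation and Hilbert function spaces}, Graduate Studies in Mathematics, vol.~44, American Mathematical Society, Providence, RI, 2002.

\bibitem{BK1997}
H.~P. Boas and D.~Khavinson, \emph{Bohr's power series theorem in several variables}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2975--2979.

\bibitem{Bohr1914}
H.~Bohr, \emph{A theorem concerning power series}, Proc. London Math. Soc. (2) \textbf{13} (1914), 1--5.

\bibitem{Brevig2026}
O.~F. Brevig, \emph{A bootstrap proof of Bohr's theorem}, arXiv:2609.26850.

\bibitem{BSZ2026}
O.~F. Brevig, K.~Seip, and I.~Zlotnikov, \emph{Bohr sets for multiplier algebras of complete Pick spaces}, arXiv:2609.26395.

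\bibitem{PPS2002}
V.~I. Paulsen, G.~Popescu, and D.~Singh, \emph{On Bohr's inequality}, Proc. London Math. Soc. (3) \textbf{85} (2002), 493--512.

\bibitem{PS2022}
V.~I. Paulsen and D.~Singh, \emph{A simple proof of Bohr's inequality}, arXiv:2201.10251.

\bibitem{Sidon1927}
S.~Sidon, \emph{\"Uber einen Satz von Herrn Bohr}, Math. Z. \textbf{26} (1927), 731--732.

\bibitem{Tomic1962}
M.~Tomi\'c, \emph{Sur un th\'eor\`eme de H.~Bohr}, Math. Scand. \textbf{11} (1962), 103--106.

\end{thebibliography}

\end{document}
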